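\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\ia}{\mathfrak a}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\T}{^{\mathsf T}}
\numberwithin{equation}{section}
\begin{document}

\title{The classification of the congruence invariants of matrix mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the mutation invariants of an integer exchange matrix that depend only on its residue modulo some $N$, for all moduli, all sizes and all skew-symmetrizers. Two matrices agree on all such invariants exactly when they are related by an integral change of basis satisfying three explicit conditions (Theorem~\ref{th:main}). For a typical quiver, a complete list consists of the Smith normal form, one $2$-adic exponent and an Arf invariant (Theorem~\ref{th:typical}).
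\end{abstract}

\section{Statement of the result}\label{sec:main}
Fix a diagonal matrix $D$ with positive integer entries $d_1,\ldots,d_n$. Let $\M$ be the lattice of integer $n\times n$ matrices $B=(b_{ij})$ for which $DB$ is skew-symmetric. When $D$ is the identity, these matrices are \emph{quivers}. The mutation $\mu_k$ of Fomin and Zelevinsky \cite{FZ} changes the signs of row $k$ and column $k$. To every other entry $b_{ij}$ it adds $(b_{ik}|b_{kj}|+|b_{ik}|b_{kj})/2$. An \emph{invariant} is a function on $\M$ preserved by all mutations.

Finding explicit invariants is a standing problem \cite[Section~2.8]{FWZ}. Chelnokov showed that for real $4\times4$ skew-symmetric matrices, piecewise-polynomial formulas give only the Pfaffian and, on certain pieces, one more generator \cite{Ch1,Ch2}. Arithmetic has been a richer source. The Smith normal form is invariant \cite{FWZ}, and so is the greatest common divisor of each row of a quiver (see \cite{Se3}). Casals found an invariant defined modulo $4$ \cite{Cas}, Seven and \"Unal found others \cite{SU}, and Huang and Ma extended that of Casals to skew-symmetrizable matrices \cite{HM}. We determine everything that invariants of this kind can detect.

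A \emph{congruence invariant} is an invariant that depends only on $B\bmod N$ for some $N\ge1$. Congruence invariants together determine the Smith normal form and the row divisors. A real-valued invariant is \emph{piecewise quasi-polynomial} if, for some $N$, it is given by a polynomial on the intersection of each open orthant with each residue class modulo $N$.

For $i\ne j$ and $J\subseteq\{1,\ldots,n\}$ put
\[
 m_{ij}(B)=\gcd_{i=k_0,\,k_1,\,\ldots,\,k_\ell=j} b_{k_0k_1}b_{k_1k_2}\cdots b_{k_{\ell-1}k_\ell},
 \qquad
 c_J(B)=\gcd_{i\in J,\ j\notin J}b_{ij}b_{ji}.
\]
The first divisor is taken over all paths from $i$ to $j$. The divisor of an empty set is $0$, and congruence modulo $0$ is equality. For a matrix $g$, let $g_J$ be its principal submatrix on $J$, and put $g^*=D^{-1}g\T D$ and $B^g=g^*Bg$. A \emph{sign matrix} is a diagonal matrix with entries $\pm1$.

\begin{thm}[Classification of congruence invariants]\label{th:main}
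For $B,B'\in\M$ the following are equivalent.
\begin{enumerate}
\item Every congruence invariant takes the same value on $B$ and $B'$.
\item We have $m_{ij}(B)=m_{ij}(B')$ for all $i\ne j$, and $B^g=\varepsilon B'\varepsilon$ for a sign matrix $\varepsilon$ and an integer matrix $g$ such that
\begin{enumerate}
\item[(a)] $m_{ij}(B)$ divides $g_{ij}$ for all $i\ne j$;
\item[(b)] $\det g_J\equiv1\pmod{c_J(B)}$ for all $J$ (in particular, $\det g=1$);
\item[(c)] $g$ preserves the parity orbits, which are the sets of vectors over $\F_2$ given by Definition~\ref{def:parity}.
\end{enumerate}
\end{enumerate}
If $n\ge4$ and all off-diagonal entries of $B$ and $B'$ are nonzero, these are also equivalent to:
\begin{enumerate}
\item[3.] Every piecewise quasi-polynomial invariant takes the same value on $B$ and $B'$.
\end{enumerate}
\end{thm}

For most quivers the criterion reduces to a short list of numbers. Call a quiver \emph{typical} if it is connected modulo every prime and its graph modulo $2$ is not the line graph of a loopless multigraph. In a line graph, two edges are adjacent when they share exactly one endpoint. For any quiver put
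\[
 q(x)=\sum_ix_i^2+\sum_{i<j}b_{ij}x_ix_j\bmod2,\qquad
 L_k=\{x\in\Z^n:Bx\equiv0\bmod2^k\},
\]
and let $\kappa(B)\in\{0,1,\ldots,\infty\}$ be the supremum of the $k$ for which $q$ does not vanish on $L_k$. If $\kappa(B)=0$, then $q$ induces a nondegenerate quadratic form on $\Z^n/L_1$, which has an Arf invariant.

\begin{thm}[Typical quivers]\label{th:typical}
Two typical quivers on $n$ vertices agree on all congruence invariants if and only if they have the same Smith normal form, the same $\kappa$ and, when $\kappa=0$, the same Arf invariant. The lower density of typical quivers tends to $1$ as $n\to\infty$.
\end{thm}

Modulo $N$ the signs in the mutation rule may be chosen freely, and a mutation breaks up into transvections of single basis vectors. For a quiver and a prime modulus, the resulting orbit problem is the one studied by Janssen \cite{Jan}, Brown and Humphries \cite{BH}, and Seven \cite{Se2}. Prime powers raise a new difficulty: a matrix can fall apart modulo $p$ into blocks that interact at different $p$-adic depths. We treat one block, then two adjacent blocks, and then show that at all deeper levels only the principal minors give obstructions. Strong approximation assembles the answers for the different primes.

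\section{Mutations modulo $N$}\label{sec:shear}
Let $R$ be $\Z$ or $\Z_p$, and let $B$ be a matrix over $R$ with $DB$ skew-symmetric. We regard $DB$ as the matrix of an alternating form in a basis $e_1,\ldots,e_n$. Then $DB^g$ is its matrix in the basis formed by the columns of $g$. For $i\ne j$ the elementary matrix $x_{ij}(t)=1+tE_{ij}$ replaces $e_j$ by $e_j+te_i$.

\begin{defn}[Shear and chain]\label{def:shear}
A \emph{shear} of $B$ is a matrix $x_{ij}(sb_{ij})$ with parameter $s\in R$. A \emph{chain from $B$} is a product $g_1\cdots g_r$ in which each $g_l$ is a shear of $B^{g_1\cdots g_{l-1}}$.
\end{defn}
For quivers, the shears with $s=\pm1$ are Gabrielov's transformations of bases of vanishing cycles. A shear acts by
\begin{equation}\label{eq:shear}
 b_{kj}\mapsto b_{kj}+sb_{ki}b_{ij},\qquad b_{jk}\mapsto b_{jk}-sb_{ji}b_{ik}\qquad(k\ne j)
\end{equation}
and fixes the other entries. It does not change $b_{ij}$ or $b_{ji}$. Hence for fixed $i,j$ the parameters add, and the inverse of a chain $g$ from $B$ is a chain from $B^g$.

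\begin{lem}[Reduction to shears]\label{le:reduce}
Assertion 1 of Theorem~\ref{th:main} holds if and only if there is a sign matrix $\varepsilon$ such that, for every $N$, some integer chain $g$ from $B$ satisfies $B^g\equiv\varepsilon B'\varepsilon\pmod N$.
\end{lem}
\begin{proof}
Fix $i$, apply \eqref{eq:shear} with $s=1$ for every $j$ with $b_{ij}>0$, and then negate $e_i$. The result is $\mu_iB$. Conversely, every residue class has representatives in all open orthants. If all $b_{ij}$ with $j\ne i$ are negative, $\mu_i$ is a sign change. If exactly one is positive, $\mu_i$ is one shear followed by a sign change. So the invariants of modulus $N$ are the functions on $\M/N\M$ constant on the orbits of the group generated by shears and sign changes.

A sign change can be moved past a shear at the cost of a sign in its parameter. Thus all sign changes can be postponed to the end. One sign matrix occurs for infinitely many moduli $N=r!$, and it then serves for every $N$.
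\end{proof}

The next proof adapts Chelnokov's argument of reversing one arrow \cite[Lemmas~1 and~2]{Ch1}.

\begin{lem}[Independence of the orthant]\label{le:orthant}
Let $n\ge4$. On matrices with nonzero off-diagonal entries, the value of any piecewise quasi-polynomial invariant $F$ is determined by the congruence invariants.
\end{lem}
\begin{proof}
An open orthant $O$ is an orientation of the complete graph, with $i\to j$ when $b_{ij}>0$. Let $F_O$ be the quasi-polynomial on all of $\M$ that agrees with $F$ on $O$. Let $\mu$ be the polynomial formula for $\mu_k$ on $O$. The points of $O$ whose entries at $k$ are large compared with the others are all sent to one orthant $O'$. They include arbitrarily large boxes, so they are Zariski dense in every residue class. Therefore
\begin{equation}\label{eq:branch}
 F_O=F_{O'}\circ\mu\quad\text{on }\M.
\end{equation}

Say that $k$ \emph{witnesses} the pair $ij$ if $i\to k\to j$ or $j\to k\to i$. In that case neither $\mu$ nor $O'$ depends on the direction of $ij$, so reversing $ij$ does not change $F_O$.

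Suppose that $ij$ has no witness, and take two further vertices $k,l$. If $l$ witnesses $ik$, reverse $ik$, then $ij$ (now witnessed by $k$), and then $ik$ again. The case where $k$ witnesses $il$ is symmetric. Otherwise $i$ witnesses $kl$, and reversing $kl$ makes the triangle $ikl$ cyclic. We can then reverse $ij$ as before and restore $kl$.

Thus all $F_O$ are one quasi-polynomial, and by \eqref{eq:branch} it is an invariant. Expand its coefficients in a basis of their $\Q$-span. This writes it as a real linear combination of invariant quasi-polynomials with integer coefficients. Each of those is determined by its reductions modulo all integers, and these reductions are congruence invariants.
\end{proof}

\section{Paths and principal minors}\label{sec:order}
\begin{defn}[The ring of a matrix]\label{def:order}
Let $\Lambda=\Lambda(B)$ be the $R$-algebra generated by $B$ and the diagonal matrices. It consists of the matrices $g$ with $g_{ij}\in m_{ij}R$ for all $i,j$, where $m_{ii}=1$.
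\end{defn}
Since $B^*=-B$, the involution $*$ preserves $\Lambda$. A system of ideals such as $(m_{ij}R)$ is a \emph{net} in the sense of Borevich. The use of principal minors as characters of the corresponding group goes back to Borevich and Vavilov \cite{BV}.

\begin{lem}[Invariance of the ring]\label{le:order}
If $g$ is a chain from $B$, then $g\in\Lambda(B)$ and $\Lambda(B^g)=\Lambda(B)$.
\end{lem}
\begin{proof}
A shear $g$ lies in $\Lambda(B)$, hence so does $B^g$. The inverse shear gives the opposite inclusion of rings.
\end{proof}

Fix a prime $p$, with valuation $\nu$. Put $\delta_{ij}=\nu(m_{ij})$ and $\rho_{ij}=\delta_{ij}+\delta_{ji}$; the value $\infty$ is allowed. Reversing a path from $i$ to $j$ multiplies the product of its entries by $\pm d_i/d_j$. Hence
\begin{equation}\label{eq:sym}
 \nu(d_i)+\delta_{ij}=\nu(d_j)+\delta_{ji}.
\end{equation}
It also follows that $\rho$ is the path distance for the edge lengths $\nu(b_{ij}b_{ji})$, and that the shortest paths for $\rho_{ij}$ are exactly those that attain $\delta_{ij}$.

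\begin{lem}[Multiplicativity of minors]\label{le:minor}
The ideal $c_JR$ depends only on $\Lambda$. For $g,h\in\Lambda$,
\[
 \det(gh)_J\equiv\det g_J\,\det h_J\pmod{c_J}.
\]
In particular, every chain satisfies condition (b).
\end{lem}
\begin{proof}
We work at one prime. The number $\nu(c_J)$ is the minimum of $\rho_{ik}$ over $i\in J$ and $k\notin J$, which proves the first assertion. In a finite extension of $\Q_p$, replace $g$ by $D^{1/2}gD^{-1/2}$, and likewise $h$. This changes no principal minor. By \eqref{eq:sym}, the entries in position $(i,j)$ now have valuation at least $\rho_{ij}/2\ge0$. So every entry of $(gh)_J-g_Jh_J$ has valuation at least $\nu(c_J)$, and the congruence follows. Finally, all principal minors of an elementary matrix equal $1$.
\end{proof}

\section{Leading coefficients and parity orbits}\label{sec:lead}
From here to the end of Section~\ref{sec:lift} we take $R=\Z_p$.

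\begin{defn}[Blocks and leading coefficients]\label{def:block}
The \emph{blocks} are the classes of the relation $\rho_{ij}=0$. They are the components of the graph whose edges are the pairs with $p\nmid b_{ij}b_{ji}$, and $\delta_{ij}$ depends only on the blocks of $i$ and $j$. Distinct blocks $X,Y$ are \emph{adjacent} if, for $i\in X$ and $j\in Y$, the number $\delta_{ij}$ is finite and
\begin{equation}\label{eq:adj}
 \delta_{ik}+\delta_{kj}>\delta_{ij}\qquad\text{for all }k\notin X\cup Y.
\end{equation}
Let $X,Y$ be equal or adjacent. The \emph{leading coefficients} of $g\in\Lambda$ are the residues $\bar g_{ij}=p^{-\delta_{ij}}g_{ij}\bmod p$ for $i\in X$ and $j\in Y$. They form a matrix $\bar g_{XY}$, written $\bar g_X$ if $X=Y$. Let $\ia\subset\Lambda$ be the set of matrices all of whose leading coefficients vanish.
\end{defn}
Put $V_X=\F_p^X$ and $\bar d_i=p^{-\nu(d_i)}d_i\bmod p$. Define a pairing of $V_X$ with $V_Y$ by $\omega_{XY}(e_i,e_j)=\bar d_i\bar b_{ij}$. The form $\omega_X=\omega_{XX}$ is alternating, and the graph of its nonzero entries is connected. For adjacent blocks $\omega_{XY}\ne0$, because a shortest path from $X$ to $Y$ meets no third block.

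\begin{lem}[Transport of leading coefficients]\label{le:lead}
For $g,h\in\Lambda$ and adjacent blocks $X,Y$,
\begin{equation}\label{eq:prod}
 \overline{(gh)}_X=\bar g_X\bar h_X,\qquad
 \overline{(gh)}_{XY}=\bar g_X\bar h_{XY}+\bar g_{XY}\bar h_Y.
\end{equation}
In particular, $\ia$ is an ideal. The pairings defined by $B^g$ are
\begin{equation}\label{eq:forms}
\begin{aligned}
 \omega^g_X(u,v)&=\omega_X(\bar g_Xu,\bar g_Xv),\\
 \omega^g_{XY}(u,v)&=\omega_{XY}(\bar g_Xu,\bar g_Yv)+\omega_X(\bar g_Xu,\bar g_{XY}v)+\omega_Y(\bar g_{YX}u,\bar g_Yv).
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Inequality \eqref{eq:adj} also holds when $X=Y$. It removes from $\sum_kg_{ik}h_{kj}$ the terms with $k\notin X\cup Y$, which gives \eqref{eq:prod}. By \eqref{eq:sym} the leading coefficients of $g^*$ are $\bar d_i^{-1}\bar g_{ji}\bar d_j$. Applying \eqref{eq:prod} to $g^*Bg$ gives \eqref{eq:forms}.
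\end{proof}

\begin{defn}[Parity orbits]\label{def:parity}
Let $p=2$. For a block $X$, let $X^+$ be the union of $X$ and all one-point blocks adjacent to it. For $i\in X$ define a transvection of $\F_2^{X^+}$ by
\[
 T_i(x)=x+\Bigl(\sum_{k\in X^+}\bar b_{ik}x_k\Bigr)e_i .
\]
For $k\in X^+$, the \emph{parity orbit} $O_{X,k}(B)$ is the orbit of $e_k$ under the group generated by these $T_i$.

Let $g\in\Lambda$ be invertible, with $\Lambda(B^g)=\Lambda$. Let $g^+$ be the matrix on $X^+$ whose rows in $X$ are $(\bar g_{ik})$ and whose other rows are those of the identity. We say that $g$ \emph{preserves the parity orbits} if $g^+O_{X,k}(B^g)=O_{X,k}(B)$ for all $X$ and all $k\in X^+$.
\end{defn}

Call a matrix $g$ over $\Z_p$ \emph{allowed at $B$} if $g\in\Lambda$, $\Lambda(B^g)=\Lambda$, condition (b) holds and, when $p=2$, condition (c) holds. Our local aim is to show that the allowed matrices are exactly the chains.

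\begin{lem}[Chains are allowed]\label{le:allowed}
Every chain $h$ from $B$ is allowed at $B$. If $g$ is also allowed at $B$, then $h^{-1}g$ is allowed at $B^h$.
\end{lem}
\begin{proof}
By Lemma~\ref{le:minor} and \eqref{eq:prod}, the product of a matrix $g_1$ allowed at $B$ and a matrix allowed at $B^{g_1}$ is allowed at $B$. In view of Lemma~\ref{le:order}, it remains to check (c) for one shear $g$.

The form $\omega_Y$ vanishes on a one-point block. So \eqref{eq:forms} shows that $g^+O_{X,k}(B^g)$ is the orbit of $g^+e_k$ under the transvections along the vectors $g^+e_i$, $i\in X$. Now $g^+$ either is the identity or replaces one vector $e_j$ by $T_ie_j$. If $j\in X$, the transvection along $T_ie_j$ is $T_iT_jT_i^{-1}$. Thus the group and the orbits are unchanged.
\end{proof}

\section{The bases of one block}\label{sec:block}
Let $V$ be a vector space over $\F_p$ with an alternating form $\omega$. The \emph{graph} of an ordered basis $e$ joins $i$ and $j$ when $\omega(e_i,e_j)\ne0$. All bases in this section have connected graphs. A \emph{step} replaces $e_j$ by $e_j+te_i$, where $i,j$ are joined and $t\in\F_p$. Bases related by steps are \emph{equivalent}.

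Let $\Gamma(e)$ be the group generated by the transvections $T_v^t(x)=x+t\omega(v,x)v$ along the basis vectors. Let $\Delta(e)$ be the set of nonzero multiples of the vectors in the orbits $\Gamma(e)e_i$. For $p=2$, let $q$ be the quadratic form with polarization $\omega$ that equals $1$ on the basis; it then equals $1$ on $\Delta(e)$. We use three elementary facts.
\begin{itemize}
\item Steps preserve connectedness, $\Gamma$, $\Delta$ and $q$. The group $\Gamma$ contains $T_v^t$ for every $v\in\Delta$.
\item The steps on one joined pair generate $\SL_2(\F_p)$. So steps can permute a basis up to signs, and can apply any diagonal matrix of determinant $1$.
\item The bases $e$ and $\gamma e$ are equivalent for $\gamma\in\Gamma(e)$. This is clear for a generator. It passes to products because an isometry takes steps to steps.
\end{itemize}
The description of $\Delta$ below, and the alternative between line graphs and $E_6$, are known from \cite{Jan,BH,Se2}. We need transitivity on the bases themselves, and not only on their graphs, so we give full proofs.

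\begin{defn}[Graphic bases and anchors]\label{def:anchor}
Let $p=2$ and let $P$ be a finite set with $|P|\ge3$. Suppose that $\partial$ is a linear map from $V$ onto the even-weight vectors of $\F_2^P$, with $\omega(x,y)=\partial x\cdot\partial y$. An \emph{edge} is a vector whose image has weight two. A basis is \emph{graphic} if it consists of edges for some such $\partial$.

An \emph{anchor} of a basis is an initial segment $e_1,\ldots,e_r$ of one of three kinds:
\begin{enumerate}
\item[(i)] $p$ is odd, $r=2$ and $\omega(e_1,e_2)=1$;
\item[(ii)] $p=2$, $r=6$, and the graph of the segment is $E_6$ with a fixed numbering;
\item[(iii)] $p=2$, the basis is graphic with $P=\{0,\ldots,r\}$, and $\partial e_l=\{0,l\}$ for $l\le r$.
\end{enumerate}
\end{defn}
A basis of edges forms a connected multigraph on $P$, and its graph is the line graph of this multigraph. Conversely, for $\dim V\ge2$, a basis whose graph is a line graph is graphic. If $e$ consists of edges, so does $\Delta(e)$.

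Let $U$ be the span of an anchor. Put $W=U^\perp$ in cases (i) and (ii), and $W=\ker\partial$ in case (iii). Then $V=U\oplus W$ is an orthogonal sum.

In case (ii), $U$ is the root lattice of $E_6$ modulo $2$. It is nondegenerate, and the Weyl group has two orbits on its nonzero vectors: $36$ with $q=1$ and $27$ with $q=0$. The hyperplane orthogonal to such a vector is spanned by a copy of the subdiagram $A_5$ or $D_5$, respectively. Each orbit spans $U$, and each meets every such hyperplane outside the radical of that hyperplane.

\begin{lem}[Bases with a common anchor]\label{le:anchor}
Suppose two bases have the same anchor and their transition matrix has determinant $1$. Suppose also that they have the same $q$ in case (ii) and the same $\partial$ in case (iii). Then they are equivalent.
\end{lem}
\begin{proof}
For $j>r$ write $e_j=u_j+w_j$ with $u_j\in U$ and $w_j\in W$. The $w_j$ form a basis of $W$. If some $u_j$ vanish, then by connectedness one such $j$ is joined to an index $k>r$ with $u_k\ne0$. Add $e_k$ to $e_j$ and repeat, until all $u_j$ are nonzero. Do this for both bases.

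Steps along the anchor move each $u_j$ separately through its orbit. This orbit is $U\setminus\{0\}$ in case (i), a level set of $q$ in $U\setminus\{0\}$ in case (ii), and the set of edges in $U$ in case (iii). For $j\ne k$ we can choose $u_j$ in its orbit so that it is not proportional to $u_k$ and $\omega(u_j,u_k)+\omega(w_j,w_k)\ne0$. In case (i), $\omega(u_j,u_k)$ can take any of the $p-1\ge2$ nonzero values. In case (ii) we use the facts above. In case (iii) we take an edge that shares one endpoint with $u_k$.

We may then add any multiple of $e_k$ to $e_j$, and $u_j$ stays nonzero. So every elementary transformation of the basis $(w_j)$ is available. Make the $w_j$ equal to those of the second basis, and then match the $u_j$.
\end{proof}

\begin{lem}[Graphic bases]\label{le:graphic}
Any two bases of edges for the same $\partial$ are equivalent.
\end{lem}
\begin{proof}
A step replaces an edge $\{x,y\}$ by $\{0,y\}$ if the edge $\{0,x\}$ is present. In this way a spanning tree becomes a star, and both bases acquire anchors of kind (iii). Corresponding vectors of the two anchors differ by elements of $W$. Let $0\ne w\in W$, and let $l,l'\le r$ be distinct. By Lemma~\ref{le:anchor} we may assume that $e_{l'}+w$ is in the basis. Adding first this vector and then $e_{l'}$ to $e_l$ gives $e_l+w$. So the anchors can be made equal, and Lemma~\ref{le:anchor} applies.
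\end{proof}

\begin{lem}[The alternative over $\F_2$]\label{le:alt}
If $p=2$ and $\dim V\ge2$, a basis that is not graphic is equivalent to one with an anchor of kind (ii).
\end{lem}
\begin{proof}
We use induction. In dimension two the basis is graphic. In higher dimension, remove a basis vector $y$ so that the graph stays connected. By induction we may assume that the remaining vectors are edges for a map $\partial$ on their span $V'$. We may also assume $|P|\ne4$: for $|P|=4$, the quotient by the all-ones vector gives a map with $|P|=3$ under which edges remain edges. By Lemma~\ref{le:graphic}, any independent set of edges of $V'$ can be brought into the basis. Put $\lambda=\omega(y,\cdot)|_{V'}\ne0$.

Suppose that $\lambda$ vanishes on $\ker\partial$. Then $\lambda(v)=|\partial v\cap S|\bmod2$ for a set $S$ with $1\le|S|\le|P|/2$. If $|S|\le2$, define $\partial y$ to be $S$, with one new point added when $|S|=1$. This shows that the basis is graphic. If $|S|\ge3$, take a path of five edges through three points of $S$ and then three points outside $S$. Together with $y$ it forms $E_6$.

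Suppose that $\lambda(w)=1$ for some $w\in\ker\partial$. Then every pair of points is the image of an edge on which $\lambda$ vanishes. If $|P|\ge5$, take a path $a_1,a_2,a_3,a_4$ of such edges. Together with $a_4+w$ and $y$ it forms $E_6$. If $|P|=3$, take such a path $a_1,a_2$. Complete it by $a_2+w$ and by the vectors $a_2+w'$, where $w'$ runs over a basis of $\ker\partial\cap\ker\lambda$. With $y$ added, this basis is graphic: send $y$, $a_2+w$ and $a_1$ to $\{1,2\}$, $\{2,3\}$ and $\{3,4\}$, and all the other vectors to $\{4,5\}$.
\end{proof}

\begin{lem}[Transitivity in one block]\label{le:block}
Let $e,f$ be bases whose transition matrix has determinant $1$. If $p=2$, assume $\Delta(e)=\Delta(f)$. Then $e$ and $f$ are equivalent. Moreover, for $\dim V\ge2$,
\[
 \Delta(e)=\begin{cases}
 V\setminus\rad V&\text{if $p$ is odd},\\
 \{v:q(v)=1\}\setminus\rad V&\text{if $p=2$ and $e$ is not graphic}.
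 \end{cases}
\]
\end{lem}
\begin{proof}
The case $\dim V\le2$ is clear. If $p=2$ and one of the bases is graphic, both consist of edges for the same $\partial$, and Lemma~\ref{le:graphic} applies. Otherwise we may give both bases anchors: of kind (i) by permuting and rescaling, or of kind (ii) by Lemma~\ref{le:alt}. We may also assume that all $u_j$ are nonzero.

The set $\Delta$ is clearly contained in the one displayed. Conversely, let $v=u+w$ belong to the displayed set. If $u=0$, apply the transvection along a basis vector not orthogonal to $v$; this makes $u\ne0$. If now $w=0$, then $v\in\Gamma e_1$. If $w\ne0$, the proof of Lemma~\ref{le:anchor} gives an equivalent basis containing a multiple of $v$. This proves the formula.

It remains to carry one anchor to the other by an element of $\Gamma$.

Let $p$ be odd. If $\omega(v,v')\ne0$, a transvection along $v'-v\in\Delta$ takes $v$ to $v'$. Some vector is orthogonal to neither $e_1$ nor $f_1$, so we may assume $e_1=f_1$. Replacing $e_2$ by $e_2+e_1$ if necessary, we get $\omega(e_2,f_2)\ne0$. A transvection along $f_2-e_2$ then fixes $e_1$ and takes $e_2$ to $f_2$.

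Let $p=2$. Suppose that $e_l=f_l$ for $l<k\le6$ and that $s=e_k+f_k\ne0$. Then $s$ is orthogonal to $e_1,\ldots,e_{k-1}$, and $q(s)=\omega(e_k,f_k)$. If $q(s)=1$, then $s\in\Delta$ and $T_s$ takes $e_k$ to $f_k$.

Suppose $q(s)=0$. Call $z\in s^\perp$ \emph{good} if $q(z)=1$ and both $z$ and $z+s$ have nonzero components in $U$. Then $T_zT_{z+s}\in\Gamma$, and it acts on $s^\perp$ by $x\mapsto x+\omega(x,z)s$. The good vectors span $s^\perp$. Indeed, $U\cap s^\perp$ is spanned by a copy of $E_6$, $A_5$ or $D_5$ made of good vectors. On each coset of $U\cap s^\perp$ in $s^\perp$, the form $q$ takes the value $1$ at least eight times, since it is nonconstant on every coset of a nondegenerate plane. At most two of these vectors fail to be good.

Hence for every $z\in s^\perp$, some element of $\Gamma$ acts on $s^\perp$ by $x\mapsto x+\omega(x,z)s$. Both anchors are nondegenerate, and a space is not a union of two proper subspaces. So some $z$ is orthogonal to $e_1,\ldots,e_{k-1}$ and has $\omega(z,e_k)=\omega(z,f_k)=1$. It lies in $s^\perp$, and the corresponding element fixes $e_1,\ldots,e_{k-1}$ and takes $e_k$ to $f_k$. Once the anchors agree, Lemma~\ref{le:anchor} finishes the proof.
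\end{proof}

\section{Two adjacent blocks}\label{sec:pair}
If $\bar b_{ij}\ne0$, then $x_{ij}(t)$ is a shear for every $t\in m_{ij}\Z_p$. In particular, every step in a block lifts to a shear.

\begin{lem}[Matching the leading coefficients]\label{le:pair}
If $g$ is allowed at $B$, there is a chain $h$ from $B$ with $h^{-1}g\in1+\ia$.
\end{lem}
\begin{proof}
For each block $X$, the columns of $\bar g_X$ form a basis with connected graph, because $\Lambda(B^g)=\Lambda$. Condition (b) with $J=X$ gives $\det\bar g_X=1$. For $p=2$, condition (c) says that this basis has the same set $\Delta$ as the standard one. By Lemmas~\ref{le:block} and~\ref{le:allowed} we may therefore assume $\bar g_X=1$ for all $X$.

From now on we use only shears between adjacent blocks. By \eqref{eq:prod} and \eqref{eq:forms}, their leading coefficients add, and different pairs of blocks do not interact. Fix adjacent blocks $X,Y$. The \emph{state} of a chain $h$ is the pair $(\alpha,\beta)=(\bar h_{XY},\bar h_{YX})$. Its pairing between $X$ and $Y$ is the array
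\[
 \Phi_{ij}=\omega_{XY}(e_i,e_j)+\omega_X(e_i,\alpha e_j)+\omega_Y(\beta e_i,e_j)\qquad(i\in X,\ j\in Y).
\]
We must join $(0,0)$ to $(\bar g_{XY},\bar g_{YX})$. Both states have $\Phi\ne0$.

Borrowing the language of lit-only games on graphs, call the cell $(i,j)$ \emph{lit} if $\Phi_{ij}\ne0$. At a lit cell we may change $\alpha_{ij}$ or $\beta_{ji}$ arbitrarily. The first operation alters $\Phi$ exactly at the cells $(i',j)$ with $i'$ joined to $i$. The second alters it exactly at the cells $(i,j')$ with $j'$ joined to $j$. So a light can be propagated along any path in the product of the two graphs. The propagation can later be undone in reverse order, provided that the operations performed in between have not altered $\Phi$ at the cells where it acted.

\emph{Case 1: one block is a point, say $Y=\{j\}$.} Here $\beta$ does not affect $\Phi$. To change $\beta_{ji}$, propagate a light to $(i,j)$, make the change and undo the propagation. It remains to treat $\alpha$, which is unrestricted if $|X|=1$.

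Let $|X|\ge2$, and extend $\omega_X$ to an alternating form $\omega$ on $V_X\oplus\F_pe_j$ by means of $\omega_{XY}$. The operations act on $y=e_j+\alpha e_j$ as the transvections along the $e_i$, $i\in X$. For $p=2$, condition (c) says that the target is in the orbit of $e_j$.

For odd $p$, Lemma~\ref{le:block} supplies all transvections along $V_X\setminus\rad V_X$. Let $y_1,y_2$ be the initial and target vectors. Neither is orthogonal to $V_X$. Choose $y_3\in e_j+V_X$ with $\omega(y_l,y_3)\ne0$ and $y_3-y_l\notin\rad V_X$ for $l=1,2$. This is possible because the excluded proportion is at most $2/p+2/p^2<1$. Transvections along $y_3-y_1$ and $y_3-y_2$ join $y_1$ to $y_2$.

\emph{Case 2: $|X|,|Y|\ge2$.} Suppose a cell outside column $j$ is lit. For any $i$, its light can be propagated to $(i,j)$ along a path that meets column $j$ only at its end. We change $\alpha_{ij}$ and undo the propagation. Thus $\alpha e_j$ can be changed arbitrarily, with everything else fixed. In the same way $\beta e_i$ can be changed arbitrarily if a cell outside row $i$ is lit.

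We claim that two states with $\Phi\ne0$ that differ only in $\alpha e_j$ can always be joined. Only the case where both arrays are supported in column $j$ remains. Let $(i,j)$ be lit in the first state and $(i',j)$ in the second. Add $1$ to $\beta_{ji}$. This lights a cell outside column $j$ and leaves that column unchanged. Now give $\alpha e_j$ its second value, so that $(i',j)$ is lit. Then restore $\beta_{ji}$: directly if $i'=i$, and by the preceding paragraph otherwise. The same claim holds for $\beta e_i$.

Finally, fix $j_0\in Y$. As $\alpha e_{j_0}$ varies, $\Phi$ takes at least $p^2>2$ values, since $\omega_X$ has rank at least two. Give the other vectors $\alpha e_j$ and $\beta e_i$ their target values one at a time. Before each change, adjust $\alpha e_{j_0}$ so that $\Phi\ne0$ both before and after it. At the end give $\alpha e_{j_0}$ its target value.
\end{proof}

\section{The terms of higher order}\label{sec:lift}
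\begin{lem}[Elementary matrices]\label{le:elem}
If $x_{ij}(t)\in1+\ia$, then $x_{ij}(t)$ is a chain from $B$.
\end{lem}
\begin{proof}
We may assume $t\ne0$. Keep every $e_k$ with $k\ne j$ fixed, and let the $j$th basis vector $y$ vary in $e_j+\sum_{k\ne j}m_{kj}\Z_pe_k$. The current entry in position $(k,j)$ is $b_k(y)=\sum_lb_{kl}y_l$, which lies in $m_{kj}\Z_p$. The linear maps $S_k(y)=y+b_k(y)e_k$ and their inverses are always realized by shears. Call $k$ \emph{lit} if $\nu(b_k(y))=\delta_{kj}$. At a lit $k$, adding any element of $m_{kj}\Z_pe_k$ to $y$ is a shear.

Take a shortest path $i=k_0,\ldots,k_\ell=j$. The vertex $k_{\ell-1}$ is lit at $y=e_j$. If $k_a$ is lit and $k_{a-1}$ is not, adding $m_{k_aj}e_{k_a}$ lights $k_{a-1}$. So the light can be propagated towards $i$.

Suppose $\nu(t)>\delta_{ij}$. Propagate the light to $i$ and add $te_i$. This changes each $b_k(y)$ by an element of valuation greater than $\delta_{kj}$. The propagation can therefore be undone, and the result is $e_j+te_i$.

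Suppose $\nu(t)=\delta_{ij}$. Then the block $X$ of $i$ is neither equal nor adjacent to the block of $j$, and we choose the path to pass through a third block. Let $k=k_r$ be its first vertex outside $X$; then $r<\ell$. For $l\in X$ and $r\le a<\ell$,
\begin{equation}\label{eq:far}
 \delta_{k_al}+\delta_{lj}=\rho_{ik_a}+\delta_{k_aj}>\delta_{k_aj}.
\end{equation}
Propagate the light to $k$, reaching a vector $y_1$. Consider the coset
\[
 y_1+M,\qquad M=m_{kj}\Z_pe_k+\sum_{l\in X}m_{lj}\Z_pe_l .
\]
By \eqref{eq:far}, $k$ is lit on the whole coset. So the translations by $m_{kj}\Z_pe_k$ are realized by shears at every point of it.

The maps $S_l$ with $l\in X$ preserve the coset. If translation by $w$ is realized by chains at every point of the coset, then so is its conjugate, translation by $S_lw$. Hence so is translation by $S_lw-w=b_l(w)e_l$. Taking $l=k_{r-1},\ldots,k_0$ in turn, we obtain all translations by
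\[
 b_{k_0k_1}\cdots b_{k_{r-1}k_r}m_{kj}\Z_pe_i=m_{ij}\Z_pe_i.
\]
Add $te_i$ to $y_1$. By \eqref{eq:far} the propagation can be undone, and we reach $e_j+te_i$.
\end{proof}

\begin{lem}[Diagonal matrices]\label{le:diag}
A diagonal matrix $\tau$ over $\Z_p$ that satisfies (b) is a chain from $B$.
\end{lem}
\begin{proof}
Let $u$ be a unit with $u\equiv1\pmod{b_{ij}b_{ji}}$. Write $u=1+ab$ with $a\in b_{ij}\Z_p$ and $b\in b_{ji}\Z_p$. Then
\[
 h_{ij}(u)=x_{ij}(a)\,x_{ji}(b)\,x_{ij}(-a/u)\,x_{ji}(-bu)
\]
is a chain. It is diagonal, with $u$ in position $i$, $u^{-1}$ in position $j$, and $1$ elsewhere. It does not change the valuations of the entries of $B$.

In the graph of nonzero entries of $B$, take a spanning forest of minimal total length for the lengths $\nu(b_{ij}b_{ji})$. For an edge $ij$ of the forest, let $J$ be the component of $i$ after this edge is deleted. Minimality gives $\nu(c_J)=\nu(b_{ij}b_{ji})$, so $h_{ij}(\det\tau_J)$ is a chain by (b). Also by (b), the entries of $\tau$ have product $1$ on each tree. Hence the product of these chains over all edges of the forest is $\tau$.
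\end{proof}

\begin{cor}[The local classification]\label{cor:local}
A matrix over $\Z_p$ is a chain from $B$ if and only if it is allowed at $B$.
\end{cor}
\begin{proof}
By Lemmas~\ref{le:allowed} and~\ref{le:pair} it suffices to treat an allowed $g\in1+\ia$. Matrices in $1+\ia$ have unit diagonal entries. Clear the rows of $g$ in turn by right multiplication by the matrices $x_{ij}(-g_{ij}/g_{ii})\in1+\ia$. This writes $g$ as a diagonal matrix times elementary matrices in $1+\ia$. The diagonal factor satisfies (b) by Lemma~\ref{le:minor}. Now apply Lemmas~\ref{le:diag} and~\ref{le:elem} to the successive factors; $\Lambda$ and $\ia$ do not change along the way.
\end{proof}

\section{Passage to the integers}\label{sec:finish}
We use strong approximation in the following form \cite[Theorem~7.12]{PR}. If $H$ is a semidirect product over $\Q$ of a vector group and $\Sp_{2r}\times\SL_m$, then $H(\Q)$ is dense in the group of points of $H$ over the finite adeles.

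\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume assertion 2, and let $p^a$ be the exact power of a prime dividing $N$. By Corollary~\ref{cor:local}, $g$ is a chain over $\Z_p$. Replace each of its parameters $s$ by an integer congruent to $s$ modulo $p^a$ and to $0$ modulo $N/p^a$. By \eqref{eq:shear}, the resulting sequence of shears takes $B$ to $B^g$ modulo $p^a$ and acts trivially modulo $N/p^a$. Apply these sequences one after another for all $p\mid N$. Lemma~\ref{le:reduce} gives assertion 1.

Assume assertion 1. Lemma~\ref{le:reduce} gives $B''=\varepsilon B'\varepsilon$ and integer chains $g_N$ with $B^{g_N}\equiv B''\pmod N$. By Lemma~\ref{le:order}, $\gcd(m_{ij}(B),N)=\gcd(m_{ij}(B'),N)$ for all $N$, so $m_{ij}(B)=m_{ij}(B')$. In particular, $B$ and $B'$ have the same connected components. Conditions (a)--(c) split over the components, so we may assume that $B$ is connected. Then $m_{ij}\ne0$ for all $i,j$, and $c_J\ne0$ for every proper nonempty $J$.

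Let $Z$ be the variety of all $g\in\SL_n$ with $B^g=B''$. For each $p$, the allowed matrices form an open and closed subset of $Z(\Z_p)$. For almost all $p$ this subset is all of $Z(\Z_p)$. It is nonempty for every $p$, because it contains any $p$-adic limit point of the $g_N$ with $N=1!,2!,\ldots$

It follows that $DB$ and $DB''$ have the same rank $2r$ and, if $2r=n$, the same Pfaffian. They are therefore congruent over $\Q$ by a matrix of determinant $1$. If $2r=n$, the Pfaffian forces this determinant, and otherwise it can be adjusted on the radical. Thus $Z$ is a rational translate of the stabilizer of $DB$ in $\SL_n$. This stabilizer is a semidirect product of a vector group and $\Sp_{2r}\times\SL_{n-2r}$. Strong approximation gives a point of $Z(\Q)$ that is allowed at every prime. It is an integer matrix satisfying (a)--(c).

Under the additional hypothesis, assertion 1 implies assertion 3 by Lemma~\ref{le:orthant}. The converse holds because the indicator of a level set of a congruence invariant is piecewise quasi-polynomial.
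\end{proof}

The remaining task is to classify integral alternating forms equipped with a quadratic form modulo $2$. This is classical, and an exponent equivalent to $\kappa$ appears in Janssen's classification of vanishing lattices \cite{Jan}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{th:typical}]
For a typical quiver all $m_{ij}$ equal $1$, so (a) is empty and (b) says $\det g=1$. There is one block at the prime $2$. By Lemma~\ref{le:block}, condition (c) says that $g$ carries one form $q$ to the other. The matrix $\varepsilon$ absorbs the sign of the determinant. So two typical quivers agree on all congruence invariants exactly when their triples $(\Z^n,\omega,q)$ are isomorphic, where $\omega(x,y)=x\T By$.

The listed data are invariants of the triple. Conversely, the Smith normal form determines $(\Z^n,\omega)$ as an orthogonal sum of planes and the radical. It remains to compare two forms $q,q'$ on one lattice that have the same $\kappa$ and, if $\kappa=0$, the same Arf invariant. Their sum $\lambda=q+q'$ is linear.

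Let $\kappa$ be finite. For $v\in L_\kappa$, the map $S_v(x)=x+2^{-\kappa}\omega(v,x)v$ is an automorphism of $(\Z^n,\omega)$. Put $\lambda_v=2^{-\kappa}\omega(v,\cdot)\bmod2$. Since $\lambda$ vanishes on $L_{\kappa+1}$, the decomposition into planes shows that $\lambda=\lambda_v$ for some $v\in L_\kappa$.

If $\kappa=0$, the two Arf invariants differ by $q(v)$. Hence $q(v)=0$ and $q\circ S_v=q'$. If $\kappa>0$, then $q\circ S_v=q+q(v)\lambda_v$, which settles the case $q(v)=1$. If instead $q(v)=0$, choose $w\in L_\kappa$ with $q(w)=q'(w)=1$. This is possible because both forms are nonzero and additive on $L_\kappa$. Then $q'(v+w)=1$, and so $q'\circ S_{v+w}=q+\lambda_w=q\circ S_w$.

If $\kappa=\infty$, both forms are nonzero on $\ker B$. Choose a primitive $w\in\ker B$ with $q(w)=q'(w)=1$. Lift $\lambda$ to an integer linear form $\tilde\lambda$ with $\tilde\lambda(w)=0$. The automorphism $x\mapsto x+\tilde\lambda(x)w$ carries $q$ to $q'$.

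For the density, choose the entries above the diagonal independently and uniformly from $[-M,M]$, with $M\ge2$. A prime $p\le M$ divides an entry with probability at most $3/(2p)$. A quiver connected modulo $2$ is connected modulo every $p>M$. There are at most $(n+1)^{2n}$ connected line graphs on $n$ labelled vertices. So the probability of not being typical is at most
\[
 \sum_p\sum_{1\le k\le n/2}\binom nk\Bigl(\frac3{2p}\Bigr)^{k(n-k)}+(n+1)^{2n}\Bigl(\frac34\Bigr)^{n(n-1)/2}.
\]
This bound does not depend on $M$ and tends to $0$ as $n\to\infty$.
\end{proof}

\subsection*{Explicit invariants and their limits}
\begin{cor}[Explicit invariants]\label{cor:new}
The numbers $m_{ij}(B)$ and $c_J(B)$ and the residues $\det B_J\bmod c_J(B)$ are mutation invariants of skew-symmetrizable matrices. The exponent $\kappa(B)$ is a mutation invariant of quivers.
\end{cor}
\begin{proof}
A mutation is a chain followed by a sign change. Apply Lemma~\ref{le:order}, and apply Lemma~\ref{le:minor} to $g^*Bg$. For a quiver, $q(e_j+sb_{ij}e_i)=1$, so a shear preserves $q$.
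\end{proof}

These invariants separate quivers that the Smith normal form, the row divisors and the invariants modulo $4$ do not. Take $b_{13}=b_{24}=0$, and let $(b_{12},b_{14},b_{23},b_{34})$ be $(1,4,4,1)$ or $(5,4,8,-3)$. The two matrices are congruent modulo $4$, have primitive rows, and have Smith normal form $(1,1,17,17)$. For $J=\{1,2\}$ both have $c_J=16$, while the residues of $\det B_J$ are $1$ and $9$.

For an example with $\kappa$, take the lattice of an $E_6$ quiver, numbered so that $e_1,e_2$ are not joined. Add two orthogonal planes $\langle w_1,w_2\rangle$ and $\langle w_3,w_4\rangle$, with pairings $2^k$ and $2^{k+1}$ in either order, where $k\ge2$. Extend the basis by $e_1+e_2+w_1$ and by $e_1+w_l$ for $l=2,3,4$. The two resulting quivers are congruent modulo $2^k$, have primitive rows, and have the same Smith normal form. Their exponents $\kappa$ are $k$ and $k+1$.

On the other hand, congruence invariants do not determine the mutation class, and they never rule out mutation equivalence to an acyclic quiver.

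\begin{cor}[Acyclic representatives]\label{cor:acyclic}
Let $B$ be a connected quiver with $n\ge3$. There are infinitely many pairwise mutation-inequivalent acyclic quivers that agree with $B$ on all congruence invariants.
\end{cor}
\begin{proof}
By Lemma~\ref{le:reduce} we may apply integer shears. Suppose $b_{kj}=0$ and the distinct vertices $k,j$ have a common neighbour $i$. Then \eqref{eq:shear} with large $s$ makes $b_{kj}$ nonzero and creates no new zero. So we may assume that all off-diagonal entries are nonzero.

For $j=2,\ldots,n$ in turn, apply $x_{1j}(t)$ with $t$ a large positive multiple of $|b_{1j}|$. For $k\ne1,j$, the entry $b_{kj}$ acquires the sign of $b_{k1}$. Hence the quiver on $\{1,\ldots,j\}$ is acyclic, by induction on $j$. The last shear makes $|b_{2n}|$ as large as we please. By a theorem of Caldero and Keller \cite{CK}, mutation-equivalent acyclic quivers have isomorphic underlying multigraphs. We therefore obtain infinitely many mutation classes.
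\end{proof}

\end{document}
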